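\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,mathrsfs}
\usepackage{natbib}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\BX}{\mathbf{X}}
\newcommand{\BZ}{\mathbf{Z}}
\newcommand{\BS}{\mathbf{S}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\vep}{\varepsilon}

\begin{document}

\title[The Multivariate Subexponential Ruin Theorem]
{A Short Proof of the Multivariate Subexponential Ruin Theorem}
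\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{heavy tails, multivariate subexponentiality, ruin probability,
  Lindley equation, convexity}

\begin{abstract}
We give a short proof of the theorem of Samorodnitsky and Sun on the
ruin probability of an insurer with several lines of business and a
subexponential integrated claim tail. The upper and the lower bound
both come from one identity for the convex set of initial reserves that
never lead to ruin. The proof uses neither stopping times nor geometric
sums, and it does not assume the one-dimensional theorem.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The standard model for large insurance claims is the subexponential
class of \cite{chistyakov}. An unbounded nonnegative random variable
$J$, or its law, belongs to this class if
\begin{equation} \label{e:def}
P(J+J'>u)\sim 2P(J>u) \ \ \text{as $u\to\infty$,}
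\end{equation}
where $J'$ is an independent copy of $J$. For a single line of business
with a subexponential integrated claim tail, the ruin probability is
asymptotically proportional to that integrated tail; see \cite{pakes},
\cite{veraverbeke} and \cite{ev}.

\cite{ss} extended this result to several dependent lines of business,
where the company is solvent as long as its vector of reserves stays in
a convex cone. Their main theorem (Theorem 5.2 in the arXiv version)
says that the ruin probability $\psi(u)$ with initial capital $u$ is
equivalent to a multivariate integrated tail $H(u)$, provided the
latter is subexponential. Their proof follows the trajectories of the
reserves, and shows that ruin is caused by one large claim.

The purpose of this note is to give a simpler proof, in which no
trajectory is decomposed. The initial reserves from which ruin never
occurs form a random convex set. Removing the first claim leaves the
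law of this set unchanged, and this gives an exact identity. The lower
bound follows from the identity by Jensen's inequality. The upper bound
follows by averaging the identity over a cube, and by a short induction
based on \eqref{e:def}.

Section \ref{sec:review} describes the model and states the two
elementary facts on subexponential laws that we quote. Earlier
arguments, and what we borrow from them, are the subject of Section
\ref{sec:previous}. The proof is in Sections \ref{sec:safe} and
\ref{sec:ruin}; only the second of these involves heavy tails.

\section{A review of subexponentiality and of the ruin problem}
\label{sec:review}

Let $G$ be a subexponential distribution, with tail $\bar G=1-G$. Then
$G$ is long-tailed:
\begin{equation} \label{e:long}
\bar G(u+y)\sim \bar G(u) \ \ \text{as $u\to\infty$, for every
$y\in\bbr$.}
\end{equation}
Further, a distribution on $[0,\infty)$ whose tail is equivalent to a
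positive multiple of $\bar G$ is subexponential too. See e.g.\ Lemmas
1.3.5 and A3.15 in \cite{ekm} for these two facts.

Inequalities between vectors are understood coordinatewise, and
$\|\cdot\|$ is the $L_1$ norm. We call $B\subset\bbr^d$ increasing if
$B+[0,\infty)^d\subset B$, and decreasing if $-B$ is increasing.

The model of \cite{ss} is as follows. The claims
$\BX^{(1)},\BX^{(2)},\ldots$ are i.i.d.\ random vectors in $\bbr^d$ with
law $F$. The times $Y_1,Y_2,\ldots$ between claims are positive,
i.i.d., and independent of the claims. Both have finite means. Premiums
are received at a vector rate $\bp\geq\bzero$, and the initial reserves
are $u\bb$, where the coordinates of $\bb$ are positive and add up to
1. Put
$$
\BZ^{(i)}=\BX^{(i)}-Y_i\bp, \qquad \BS_0=\bzero, \qquad
\BS_n=\BZ^{(1)}+\dots+\BZ^{(n)}.
$$
Throughout, $(\BX,Y,\BZ)$ is a copy of $(\BX^{(1)},Y_1,\BZ^{(1)})$
independent of the walk $(\BS_n)$. The safety loading is positive,
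meaning that all coordinates of $\bc=-E\BZ$ are positive. Ruin occurs
when the reserves enter a set $L$ of the following kind.

\begin{assumption} \label{ass:L}
$L\subset\bbr^d$ is open and decreasing, its complement is convex,
$\bzero\in\partial L$, and $uL=L$ for all $u>0$.
\end{assumption}

Thus the solvency set $K=L^c$ is a closed convex cone containing
$[0,\infty)^d$, and $K+K\subset K$. The reserves do not decrease between
claims, so the ruin probability is
\begin{equation} \label{e:psi}
\psi(u)=P\bigl(u\bb-\BS_n\notin K \ \text{for some $n\geq 0$}\bigr),
\ \ u\geq 0\,.
\end{equation}
Let $A=\bb-L$, so that $uA=u\bb-L$ for $u>0$. The integrated tail is
\begin{equation} \label{e:H}
H(u)=\int_0^\infty F(uA+v\bc)\,dv
=\int_0^\infty P\bigl(u\bb-\BX+v\bc\notin K\bigr)\,dv\,.
\end{equation}
We use the last integral to define $H(u)$ for $u\leq 0$ as well.

\section{Existing proofs}
\label{sec:previous}

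For regularly varying claims, multivariate ruin asymptotics go back to
\cite{hlms} and \cite{hl}. The proof in the subexponential case, by
\cite{ss}, adapts the one-dimensional argument of \cite{zachary}. We
know of no essentially different proof; later work, such as
\cite{konstantinides}, concerns extensions of the model.

In that proof the lower bound is obtained by summing over the time of
the large claim, with the walk confined by the law of large numbers.
For the upper bound, the walk is cut at its successive crossings of a
tilted boundary. The law of one piece is estimated by a second sum, and
the pieces are reduced to scalars by means of supporting hyperplanes.
This leads to a geometric sum, which is handled by the asymptotics of
all convolution powers together with Kesten's uniform bound on them.
None of these steps is needed below. The law of large numbers serves
only to show that the walk is bounded above.

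We do use two ideas from the one-dimensional literature. First,
Theorem 5.1 in \cite{fkz} derives a lower bound on the tail of the
maximum of a random walk from the equation of \cite{lindley}. Lemma
\ref{l:identity} and part (a) of Proposition \ref{p:bounds} carry this
argument over to convex sets. The main new point is part (b) of that
proposition: after averaging, the same identity yields a matching upper
bound, in any dimension.

Second, Lemma \ref{l:renewal} is a comparison with a test function.
This method is classical in queueing theory, see \cite{kingman}, and
was applied to subexponential tails by \cite{kt}. Our test function,
and the shift that starts the induction, are close to those in the
martingale proof of \cite{dw}. That proof also avoids geometric sums,
but it is one-dimensional and needs the stronger assumption that the
step distribution is in the class $\mathcal S^*$.

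\section{The Set of Safe Reserves}
\label{sec:safe}

For a nonempty, closed, convex and increasing set $B\subset\bbr^d$, let
$$
T_B(\bx)=\min\{v\geq 0:\, \bx+v\bc\in B\}, \ \ \bx\in\bbr^d,
$$
be the time needed to reach $B$ from $\bx$ at velocity $\bc$. This
function is finite, convex and nonincreasing, and it vanishes exactly on
$B$. With $\lambda=1/\min_j c_j$,
\begin{align}
|T_B(\bx)-T_B(\by)|&\leq\lambda\|\bx-\by\|\,, \label{e:lip}\\
T_B(\bx)-T_B(\bx+\bc)&=\min\bigl(T_B(\bx),1\bigr)\,. \label{e:shift}
\end{align}
Here \eqref{e:lip} holds because $\by+\lambda\|\bx-\by\|\bc\geq\bx$, and
\eqref{e:shift} is immediate from the definition. By Fubini's theorem,
\eqref{e:H} reads
\begin{equation} \label{e:H.T}
H(u)=ET_K(u\bb-\BX), \ \ u\in\bbr\,,
\end{equation}
so $H$ is finite, continuous and nonincreasing.

The initial reserves from which ruin never occurs form the random set
$$
C=\bigcap_{n\geq 0}(\BS_n+K)\,.
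$$
It is closed and convex, and $C+K\subset C\subset K$. By the strong law
of large numbers the sequence $(\BS_n)$ is a.s.\ bounded above, and $C$
contains all of its upper bounds. We can therefore define
$$
T=T_C, \qquad M=\min\{u\geq 0:\, u\bb\in C\}<\infty\,.
$$
Then $\psi(u)=P(u\bb\notin C)=P(M>u)$ for $u\geq0$. Since
$M\bb+K\subset C\subset K$,
\begin{equation} \label{e:sandwich}
T_K(\bx)\leq T(\bx)\leq T_K(\bx-M\bb)\,.
\end{equation}

Write $E_\BZ$ for the expectation over $(\BX,Y,\BZ)$ only, the walk
being held fixed, and set
$$
D(\bx)=E_\BZ T(\bx-\BZ)-T(\bx+\bc)\,.
$$
As $T$ is convex and $\bx-\BZ$ has mean $\bx+\bc$, Jensen's inequality
gives $D\geq 0$. The next lemma identifies the mean of this gap in
Jensen's inequality.

\begin{lemma} \label{l:identity}
For every $\bx\in K$ we have $ED(\bx)=E\min\bigl(T(\bx),1\bigr)$. In
particular,
\begin{equation} \label{e:key}
P(\bx+\bc\notin C)\leq ED(\bx)\leq P(\bx\notin C)\,.
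\end{equation}
\end{lemma}

\begin{proof}
We have $C=K\cap(\BZ^{(1)}+C')$, where
$C'=\bigcap_{n\geq1}(\BS_n-\BS_1+K)$ is a copy of $C$ independent of
$\BZ^{(1)}$. The ray $\bx+v\bc$, $v\geq0$, lies in $K$, so
$T(\bx)=T_{C'}(\bx-\BZ^{(1)})$. Hence $T(\bx)$ and $T(\bx-\BZ)$ have the
same law, and for every $N>0$,
$$
E\bigl[\min\bigl(T(\bx-\BZ),N\bigr)-\min\bigl(T(\bx),N\bigr)\bigr]=0\,.
$$
By \eqref{e:lip} the difference is dominated by $\lambda\|\BZ\|$, so
letting $N\to\infty$ gives $E[T(\bx-\BZ)-T(\bx)]=0$. Adding the
expectation of \eqref{e:shift} with $B=C$ proves the identity. Finally,
$\min(T(\bx),1)$ equals 1 if $\bx+\bc\notin C$, and 0 if $\bx\in C$.
\end{proof}

Each half of \eqref{e:key} gives a bound on the ruin probability, valid
whatever the tails of the claims.

\begin{proposition} \label{p:bounds}
Let $a=\max_j p_j/b_j$.
\begin{enumerate}
\item[(a)] For all $u\geq0$,
$$
\psi(u)\geq\bigl(1-\psi(u)\bigr)\,EH(u+aY)\,.
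$$
\item[(b)] For every $\vep>0$ there is $r>0$ such that, for all
$u\geq0$,
$$
\psi(u+r)\leq E\min\bigl(\vep,H(u-M)\bigr)\,.
$$
\end{enumerate}
\end{proposition}

\begin{proof}
(a) On the event $\{u\bb\in C\}$, of probability $1-\psi(u)$, we have
$T(u\bb+\bc)=0$. Since $\BZ\geq\BX-aY\bb$, it follows from
\eqref{e:sandwich} and \eqref{e:H.T} that, on this event,
$$
D(u\bb)\geq ET_K(u\bb-\BZ)\geq EH(u+aY)\,.
$$
Off this event $D(u\bb)\geq0$, and $\psi(u)\geq ED(u\bb)$ by
\eqref{e:key}.

(b) Let $Q=[0,R]^d$, where $R$ is chosen, by dominated convergence, so
that
\begin{equation} \label{e:R}
2\lambda\, E\bigl[\|\BZ+\bc\|\min\bigl(1,\|\BZ+\bc\|/R\bigr)\bigr]
\leq\vep\,.
\end{equation}
Put $r=\max_j(R+c_j)/b_j$. Let $\widetilde T(\by)$ and
$\widetilde D(\by)$ be the averages of $T$ and $D$ over the cube
$\by+Q$. Every $\bx\in u\bb+Q$ lies in $K$ and satisfies
$\bx+\bc\leq(u+r)\bb$, so averaging \eqref{e:key} gives
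$$
\psi(u+r)\leq E\widetilde D(u\bb)\,.
$$
It remains to bound $\widetilde D(u\bb)$ both by $H(u-M)$ and by $\vep$.

For $\bx\in u\bb+Q$ we have $\bx-\BZ\geq u\bb-\BX$. Hence, by
\eqref{e:sandwich} and \eqref{e:H.T},
$$
D(\bx)\leq E_\BZ T(u\bb-\BX)\leq E_\BZ T_K\bigl((u-M)\bb-\BX\bigr)
=H(u-M)\,,
$$
which gives the first bound.

For the second, note that $\partial_j\widetilde T(\by)$ is $1/R$ times
the difference between the averages of $T$ over the two faces of
$\by+Q$ orthogonal to the $j$th axis. By \eqref{e:lip} it is at most
$\lambda$ in absolute value, and it is Lipschitz in $\by$ with constant
$2\lambda/R$. By the mean value theorem,
$$
\widetilde T(\by-\bw)-\widetilde T(\by)\leq
-\bw\cdot\nabla\widetilde T(\by)
+2\lambda\|\bw\|\min\bigl(1,\|\bw\|/R\bigr)\,.
$$
Take $\by=u\bb+\bc$ and $\bw=\BZ+\bc$, and apply $E_\BZ$. The left hand
side becomes $\widetilde D(u\bb)$, the linear term vanishes, and the
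last term is at most $\vep$ by \eqref{e:R}.
\end{proof}

\section{Asymptotics of the Ruin Probability}
\label{sec:ruin}

Part (b) of Proposition \ref{p:bounds} is a one-dimensional renewal
inequality. The following lemma solves it directly from the definition
\eqref{e:def}.

\begin{lemma} \label{l:renewal}
Let $0<\vep<1$ and $r>0$. Let $M$ and $J$ be independent finite random
variables, with $J\geq r$ subexponential. If
$$
P(M>u)\leq\vep P(M+J>u) \ \ \text{for all $u\geq r$,}
$$
then $\limsup_{u\to\infty}P(M>u)/P(J>u)\leq\vep/(1-\vep)$.
\end{lemma}

\begin{proof}
Fix $\kappa>\vep/(1-\vep)$. Let $f(u)=\kappa P(J>u)$ for $u\geq0$, and
$f(u)=1$ for $u<0$. By \eqref{e:def},
$$
Ef(u-J)=\kappa P(J+J'>u)+(1-\kappa)P(J>u)\sim(1+\kappa)P(J>u)\,.
$$
Since $\vep(1+\kappa)<\kappa$, there is $u_0\geq r$ such that
$\vep Ef(u-J)\leq f(u)$ for $u\geq u_0$. Choose $s\geq0$ with
$P(M>s)\leq f(u_0)$. Then
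\begin{equation} \label{e:induction}
P(M>u+s)\leq f(u)
\end{equation}
for all real $u\leq u_0$. Suppose that \eqref{e:induction} holds for all
$u\leq w$, where $w\geq u_0$. If $w<u\leq w+r$, then $u-J\leq w$, and so
$$
P(M>u+s)\leq\vep P(M>u-J+s)\leq\vep Ef(u-J)\leq f(u)\,.
$$
By induction \eqref{e:induction} holds for every $u$. In view of
\eqref{e:long}, the upper limit in the lemma is at most $\kappa$.
\end{proof}

We can now prove the theorem of \cite{ss}.

\begin{theorem} \label{t:main}
Let the ruin set satisfy Assumption \ref{ass:L}. If
$H(u)\sim\theta\bar G(u)$ for some $\theta>0$ and some subexponential
distribution $G$, then
$$
\lim_{u\to\infty}\frac{\psi(u)}{H(u)}=1\,.
$$
\end{theorem}

\begin{remark} \label{r:hyp}
In \cite{ss} the hypothesis is written as $F^I\in\mathscr S_A$, where
$F^I(\cdot)=\theta^{-1}\int_0^\infty F(\cdot+v\bc)\,dv$ and $\theta$ is
a normalizing constant. It means that $F^I(uA)=H(u)/\theta$ is the tail
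of a subexponential distribution, so Theorem \ref{t:main} applies. When
$d=1$ we have $H(u)=c^{-1}\int_u^\infty\bar F(y)\,dy$, and we obtain the
classical result mentioned in the introduction.
\end{remark}

\begin{proof}[Proof of Theorem \ref{t:main}]
The function $H$ is positive, tends to zero, and inherits the property
\eqref{e:long}. Since $\psi(u)=P(M>u)\to0$, part (a) of Proposition
\ref{p:bounds} and Fatou's lemma give
$$
\liminf_{u\to\infty}\frac{\psi(u)}{H(u)}\geq
E\liminf_{u\to\infty}\frac{H(u+aY)}{H(u)}=1\,.
$$

For the upper bound, let $0<\vep<\min(1,H(0))$, and take $r$ from part
(b) of Proposition \ref{p:bounds}. Let $J$ be independent of $M$, with
$$
P(J>y)=\min\bigl(1,H(y-r)/\vep\bigr), \ \ y\in\bbr\,.
$$
Then $J\geq r$ and $P(J>u)\sim H(u)/\vep$, so $J$ is subexponential.
Part (b) says exactly that $P(M>u)\leq\vep P(M+J>u)$ for $u\geq r$. By
Lemma \ref{l:renewal},
$$
\limsup_{u\to\infty}\frac{\psi(u)}{H(u)}\leq\frac{1}{1-\vep}\,,
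$$
and we let $\vep\to0$.
\end{proof}

We close with a comment on the hypothesis, which plays no part in the
proof. In Remark \ref{r:hyp} we applied the formula for $F^I$ to the
whole set $uA$. So do \cite{ss}, whose proof starts from the
proportionality of $H(u)$ and $F^I(uA)$. They also describe $F^I$ as
supported by $[0,\infty)^d$. This cannot be taken to mean that the
hypothesis concerns only the part of $uA$ in that orthant, because the
conclusion could then fail.

\begin{example}
Let $d=2$, $L=\{\bx:\,x_1<0\}$, $\bb=(1/2,1/2)$ and $Y=1$. Let $\BX$ be
$(\xi,0)$ or $(\eta,\eta)$, with probability $1/2$ each. Here
$P(\eta>y)=(1+y)^{-4}$ for $y\geq0$, while $\xi$ equals $t_k=2^{3^k}$
with probability $t_k^{-2}$, $k\geq1$, and is zero otherwise. Choose
$\bp$ so that $\bc=(1,1)$. Then
$$
\int_0^\infty F\bigl((uA\cap[0,\infty)^2)+v\bc\bigr)\,dv
=\tfrac16(1+u/2)^{-3}
$$
is a multiple of a subexponential tail. However,
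$H(2t_k)=E(X_1-t_k)_+=O(t_k^{-3})$, whereas the first two claims alone
give $\psi(2t_k)\geq\frac12t_k^{-2}P(X_1>2p_1)$. Thus $\psi/H$ is
unbounded.
\end{example}

\end{document}
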